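\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\gm}{\Gamma}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{\bf Growth, Parity and Enveloping $C^*$-Algebras\\ of Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palma proved that the enveloping $C^*$-algebra $C^*(G,\gm)$ of a Hecke algebra exists and equals $C^*(L^1(G,\gm))$ if each double coset has finitely many descendants in a certain directed graph. We show that it suffices for the $n$-th descendants to have complexity $o(2^n)$, and that this rate is optimal. For a finite subgroup $\gm$ of a virtually solvable group $G$ we obtain a characterization: $C^*(H,\gm)$ exists for all intermediate subgroups $H$ if and only if $\gm$ has odd order modulo the locally finite radical of $G$, and then all four canonical completions coincide. We also show that the mere existence of $C^*(G,\gm)$ implies neither equality with $C^*(L^1(G,\gm))$ nor the $BG^*$-property. This answers questions of Kaliszewski, Landstad and Quigg and of Palma.
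\end{abstract}

\section*{Introduction}

A subgroup $\gm$ of a group $G$ forms a \emph{Hecke pair} with $G$ when each double coset contains only finitely many left cosets. The double cosets then span a $^*$-algebra $\h(G,\gm)$, whose $C^*$-completions have been studied since the work of Bost and Connes \cite{BC}. Four of them are canonical, and they are connected by surjections
\[
C^*(G,\gm)\dashrightarrow C^*(L^1(G,\gm))\longrightarrow pC^*(\overline G)p\longrightarrow C^*_r(G,\gm).
\]
Here $(\overline G,\overline\gm)$ is the Schlichting completion and $p$ is the characteristic function of $\overline\gm$. The first algebra is the enveloping $C^*$-algebra of $\h(G,\gm)$, and it need not exist \cite{Hall}. Kaliszewski, Landstad and Quigg \cite{KLQ} showed that it exists and equals $pC^*(\overline G)p$ exactly when all $^*$-representations of $\h(G,\gm)$ come from unitary representations of $G$. This property is called \emph{Hall's equivalence}. Throughout, equality of two completions means that the canonical surjection is injective.

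Our starting point is a theorem of Palma \cite[Theorem 3.1]{P1}. Call the double cosets $\gm g^{-1}\gamma g\gm$, $\gamma\in\gm$, the \emph{successors} of $\gm g\gm$. If from every double coset only finitely many others can be reached by taking successors, then $C^*(G,\gm)$ exists and equals $C^*(L^1(G,\gm))$. Palma later proved that $C^*(L^1(G,\gm))=pC^*(\overline G)p$ when $L^1(\overline G)$ is quasi-symmetric, for instance when $G$ has subexponential growth \cite{P2}. This second equality fails for some $p$-adic Gelfand pairs \cite{P2,LP}, and Larsen and Palma characterized both equalities for Gelfand pairs by means of spherical functions \cite{LP}. Whether the first equality holds \emph{whenever} $C^*(G,\gm)$ exists was asked in \cite[Questions 6.16]{KLQ} and \cite[Section 7]{P1}; see also \cite[Section 3]{LP}.

We first replace Palma's finiteness hypothesis by a growth condition (Theorem \ref{growth}). It is enough that the $n$-th successors of each double coset have algebraic complexity $o(2^n)$. The conclusion fails with $O(2^n)$.

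The rate $2^n$ has a simple source. On an abelian normal subgroup, taking a successor applies a map $\gamma-1$, and a rotation $\gamma$ has $\|\gamma-1\|<2$ unless $-1$ is an eigenvalue. This leads to our second result (Theorem \ref{solvable}). Let $G$ be virtually solvable, let $\gm$ be finite, and let $\tau(G)$ be the largest locally finite normal subgroup of $G$. Then $C^*(H,\gm)$ exists for all $\gm\subseteq H\subseteq G$ if and only if the image of $\gm$ in $G/\tau(G)$ has odd order, and in that case all four completions coincide. With no assumption on parity we prove $C^*(L^1(G,\gm))=C^*_r(G,\gm)$. Tzanev \cite{Tz} stated this equality for all amenable pairs, but his proof assumed that the second arrow is always injective (see \cite{KLQ,P2}).

Lastly we show that the hypothesis of Palma's theorem cannot be reduced to the existence of $C^*(G,\gm)$. There is a Coxeter group with a subgroup of order two for which $C^*(G,\gm)$ exists and differs from $C^*(L^1(G,\gm))$ (Theorem \ref{coxeter}). There is also a metabelian pair for which all four completions coincide although $\h(G,\gm)$ has unbounded representations (Theorem \ref{notBG}). Thus Questions 2, 3 and 4 of \cite[Section 7]{P1} have negative answers.

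Several ideas are borrowed. The indefinite modules we use are those induced by the bimodule of \cite{Hall,KLQ}; for recent work on Hecke-induced modules for groups acting on buildings see \cite{CLT}. Lemma \ref{nilpotent} uses an argument of Montgomery and Small \cite{MS}. The proof of Theorem \ref{system} follows the pattern of Clifford--Mackey theory, together with the separation of inner and outer automorphisms familiar from \cite{Mon}. Parity plays a similar role for real orbit spaces \cite{PS}.

Section \ref{prelim} fixes notation, and Section \ref{sec growth} proves the growth criterion. Section \ref{methods} contains the positivity theorem for solvable groups, which is applied in Section \ref{classes}. The counterexamples are in Section \ref{counter}, and Section \ref{final} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Preliminaries on Hecke Algebras}

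We use the conventions of \cite{P1}. A $^*$-representation is unital and acts by bounded operators on a Hilbert space. A $^*$-algebra is a \emph{$BG^*$-algebra} if all its $^*$-actions on inner product spaces are by bounded operators; it then has an enveloping $C^*$-algebra.

Put $L(g)=|\gm g\gm/\gm|$ and $T_g=L(g)^{-1}\,\gm g\gm$. These elements, one for each double coset, form a basis of $\h(G,\gm)$, and
\begin{equation}\label{product}
T_g^*=T_{g^{-1}},\qquad T_gT_h=\frac1{L(h)}\sum_{w\gm\subseteq\gm h\gm}T_{gw},\qquad \Big\|\sum c_gT_g\Big\|_{L^1}=\sum|c_g|.
\end{equation}
Call a $^*$-representation $\pi$ \emph{contractive} if $\|\pi(T_g)\|\le1$ for all $g$, that is, if it extends to $L^1(G,\gm)$. Thus $C^*(G,\gm)$ exists and equals $C^*(L^1(G,\gm))$ precisely when every $^*$-representation is contractive.

Let $S^n(g)$ be the finite set of double cosets reached from $\gm g\gm$ by taking successors $n$ times. The \emph{co-hereditary set} generated by $\gm g\gm$ is $\bigcup_{n\ge0}S^n(g)$.

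For a finite subgroup $K$ put $p_K=|K|^{-1}\sum_{k\in K}k$. Then $\h(G,K)\cong p_K\CC[G]p_K$, with $T_g=p_Kgp_K$.

\subsection{Preliminaries on Hermitian Modules}

A \emph{Hermitian $G$-module} is a linear representation $V$ of $G$ with an invariant Hermitian form, possibly indefinite or degenerate. A subspace is \emph{positive} if $\ip vv\ge0$ on it, and there we write $\|v\|=\ip vv^{1/2}$. A vector is \emph{negative} if $\ip vv<0$.

Let $\pi$ be a $^*$-representation of $\h(G,\gm)$ on $E$. Let $V_\pi$ be the quotient of $\CC[G/\gm]\otimes E$ by the radical of the form
\[
\ip{g\gm\otimes\xi}{h\gm\otimes\eta}=\ip{\pi(T_{h^{-1}g})\xi}{\eta}.
\]
By \eqref{product}, the average of the $\gm$-orbit of $g\gm\otimes\xi$ equals $\gm\otimes\pi(T_g)\xi$ in $V_\pi$. Hence $V_\pi^\gm=E$, and $V_\pi$ is the sum of the spaces $gE=V_\pi^{g\gm g^{-1}}$. We call $\pi$ \emph{positive} if $V_\pi$ is positive. This is the $\langle\,\rangle_R$-positivity of \cite{KLQ}. We need the following known results.

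\begin{thm}\label{known}
Let $(G,\gm)$ be a Hecke pair.
\begin{itemize}
\item[a)] \cite[Corollary 6.11]{KLQ} $C^*(G,\gm)$ exists and equals $pC^*(\overline G)p$ if and only if every $^*$-representation is positive. Also, $C^*(L^1(G,\gm))=pC^*(\overline G)p$ if and only if every contractive $^*$-representation is positive.
\item[b)] \cite{P2} If $G$ has subexponential growth, then $C^*(L^1(G,\gm))=pC^*(\overline G)p$.
\item[c)] \cite{Tz,P2} If $G$ is amenable, then $pC^*(\overline G)p=C^*_r(G,\gm)$.
\end{itemize}
\end{thm}

\subsection{Preliminaries on Groups}

We write ${}^gx=gxg^{-1}$. A finite subgroup is \emph{odd in $G$} if its image in $G/\tau(G)$ has odd order. This property passes to subgroups and to quotients. We use Schur's theorem in the following form: a group whose centre has finite index, and which is generated by finitely many elements of finite order, is finite.

\section{A growth condition implying the isomorphism $C^*(G,\gm)\cong C^*(L^1(G,\gm))$}\label{sec growth}

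Let $\mathcal C$ consist of the elements $T_g$ and $T_g^*$ for which $\gm g\gm$ generates a finite co-hereditary set. For a finite set $F\subseteq\h(G,\gm)$, define the \emph{complexity} $\ell_F(h)\in[0,\infty]$ as the infimum of the $r\ge0$ such that
\[
T_h=\sum_jc_jw_j,\qquad\sum_j|c_j|\le\exp(r),
\]
where each $w_j$ is a product of at most $r$ elements of $F$ and any number of elements of $\mathcal C$, in any order.

\begin{thm}\label{growth}
Suppose that for every $g\in G$ there is a finite set $F\subseteq\h(G,\gm)$ such that
\[
\liminf_{n\to\infty}\;2^{-n}\max\{\ell_F(h):\gm h\gm\in S^n(g)\}=0.
\]
Then $C^*(G,\gm)$ exists and equals $C^*(L^1(G,\gm))$.
\end{thm}

The proof rests on iterating the relation used in \cite{P1}.

\begin{lemma}\label{max}
For every $^*$-representation $\pi$ and all $g$ and $n$,
\[
\|\pi(T_g)\|^{2^n}\le\max\{\|\pi(T_h)\|:\gm h\gm\in S^n(g)\}.
\]
In particular, $\pi$ is contractive if $\sup_h\|\pi(T_h)\|<\infty$.
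\end{lemma}

\begin{proof}
By \eqref{product}, $T_g^*T_g$ is a convex combination of the $T_h$ with $\gm h\gm\in S^1(g)$. The $C^*$-identity gives the case $n=1$, and induction gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $\pi$ be a $^*$-representation. By Lemma \ref{max} it maps $\mathcal C$ to contractions. Given $g$, choose $F$ as in the statement and $R\ge1$ with $\|\pi(f)\|\le R$ for $f\in F$. Then $\log\|\pi(T_h)\|\le(1+\log R)\,\ell_F(h)$ for all $h$. Lemma \ref{max} now gives $\|\pi(T_g)\|\le1$.
\end{proof}

\begin{rem}
Under Palma's hypothesis $\ell_\emptyset$ vanishes identically. It also vanishes for directed pairs and for Iwahori Hecke algebras, since there each $T_g$ is a product of the generators in $\mathcal C$ exhibited in \cite[Sections 5.2 and 5.3]{P1} and their adjoints. Lemma \ref{nilpotent} and Theorem \ref{notBG} give examples in which $\ell_\emptyset$ is not enough.
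\end{rem}

\begin{ex}\label{dihedral}
The rate is optimal. For Tzanev's pair $(\ZZ\rtimes\{\pm1\},\{\pm1\})$ we have $T_aT_b=\frac12(T_{a+b}+T_{a-b})$. So for $a\ge0$ the element $T_a$ is a polynomial in $T_1$ of degree $a$ whose coefficients have total modulus at most $3^a$. The set $S^n(a)$ contains at most the double cosets of $0$ and $2^na$, so the complexities are $O(2^n)$. But the $^*$-characters $T_a\mapsto\cosh(ta)$, $t\in\RR$, show that there is no enveloping $C^*$-algebra.
\end{ex}

\section{Methods for Solvable Groups}\label{methods}

We shall pass from $\gm$ to stabilizers of characters. Different conjugates of $\gm$ then shrink by different amounts, so we treat several subgroups at once.

\begin{df}
A \emph{system} consists of a virtually solvable group $G$, finite subgroups $K_1,\dots,K_m$ and a Hermitian $G$-module $V$, subject to three conditions. Each $E_i:=V^{K_i}$ is positive. There are constants $c(g)<\infty$ with
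\[
|\ip{g\xi}{\eta}|\le c(g)\|\xi\|\|\eta\|\qquad(g\in G,\ \xi\in E_j,\ \eta\in E_i).
\]
Finally, at least one of the following holds:
\begin{itemize}
\item[(O)] every $K_i$ is odd in $G$;
\item[(U)] $c(g)$ can be chosen independently of $g$.
\end{itemize}
\end{df}

This section proves the following theorem. We write $p_i=p_{K_i}$.

\begin{thm}\label{system}
In every system, $E_1+\dots+E_m$ is positive.
\end{thm}

\begin{lemma}\label{nilpotent}
Let $H=NK$ be finitely generated, with $N$ normal and $K$ finite. Let $Z\subseteq N$ be central in $H$, with $N/Z$ abelian. If $K$ acts on $(N/Z)\otimes\RR$ through a group of odd order, then $(H,K)$ satisfies the hypothesis of Theorem \ref{growth}.
\end{lemma}

\begin{proof}
Fix a $K$-invariant Euclidean norm on $(N/Z)\otimes\RR$. For $n\in N$ and $k\in K$, let $|nk|$ be the norm of the image of $n$. This is well defined and $K$-biinvariant. No element of $K$ has eigenvalue $-1$, so $\theta:=\max_k\|k-1\|<2$. The successors of $KnK$ are the double cosets $Kn^{-1}({}^kn)K$. Hence $|h|\le\theta^j|g|$ whenever $KhK\in S^j(g)$. It remains to find $F$ with $\ell_F(h)=O(1+|h|)$.

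The group $H$ is virtually polycyclic, so $R=\CC[H]$ is left Noetherian \cite{PHall}. Thus $Rp_KR=\sum_{l=1}^dRp_Kv_l$ for some $v_l\in H$ with $v_1=e$. For $s$ in a finite symmetric generating set of $H$ we can therefore write
\[
p_Kv_js=\sum_{l=1}^df_{jl}(s)\,p_Kv_l,\qquad f_{jl}(s)\in p_KRp_K.
\]
Let $F$ consist of all the $f_{jl}(s)$ and $p_Kv_lp_K$. For generators $s_1,\dots,s_r$, the element $p_Ks_1\cdots s_rp_K$ is a sum of $d^r$ products of $r+1$ elements of $F$. Every $h\in H$ has the form $zs_1\cdots s_r$ with $z\in Z$ and $r=O(1+|h|)$. Since $T_h=T_z\,p_Ks_1\cdots s_rp_K$ and $T_z\in\mathcal C$, the bound follows.
\end{proof}

\begin{lemma}\label{classtwo}
In a system, let $N$ be a normal subgroup whose commutator subgroup is central in $G$. Then $\CC[N]E_i$ is positive for each $i$.
\end{lemma}

\begin{proof}
It suffices to treat $\CC[N_0]E_i$ for a finitely generated $K_i$-invariant subgroup $N_0\subseteq N$. Put $H=N_0K_i$ and $Z=N_0\cap Z(G)$. The algebra $\h(H,K_i)$ has a $^*$-representation $\pi$ on the Hausdorff completion of $E_i$.

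Under (U), $\pi$ is contractive by Lemma \ref{max}. Under (O), note that commutators with elements of $\tau(G)$ have finite order, so $K_i\cap\tau(G)$ acts trivially on $(N_0/Z)\otimes\RR$. Then $\pi$ is contractive by Lemma \ref{nilpotent}. As $H$ is virtually nilpotent, $\pi$ is positive by Theorem \ref{known}. Hence $\CC[H]E_i$ is positive.
\end{proof}

\begin{lemma}\label{minimal}
If Theorem \ref{system} is false, it has a counterexample with the following properties:
\begin{itemize}
\item[a)] $\sum_i|K_i|$ is minimal among all counterexamples;
\item[b)] $G$ is generated by the $K_i$ and acts faithfully on $V$;
\item[c)] the $E_i$ are Hilbert spaces, they generate $V$, and $V$ is nondegenerate;
\item[d)] $\bigoplus_iE_i$ is an irreducible representation of the $^*$-algebra $\mathcal L$ of $m\times m$ matrices with $(i,j)$ entry in $p_i\CC[G]p_j$.
\end{itemize}
In such a counterexample the centre of $G$ acts by scalars.
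\end{lemma}

\begin{proof}
Take a counterexample satisfying a), and replace $G$ by $\langle K_1,\dots,K_m\rangle$. The algebra $\mathcal L$ acts boundedly on the Hausdorff completion of $\bigoplus E_i$. The matrix $M=(p_ip_j)$ has quadratic form $\ip{\sum\xi_i}{\sum\xi_i}$, so its image is not positive. The $C^*$-algebra generated by the image of $\mathcal L$ therefore has an irreducible representation $\rho$ with $\rho(M)\not\ge0$.

Redefine $E_i$ as the range under $\rho$ of the $i$-th diagonal projection. Redefine $V$ as $\bigoplus_j\CC[G]p_j\otimes E_j$ modulo the radical of the form
\[
\ip{a\otimes\xi}{b\otimes\eta}=\ip{\rho(b^*a)\xi}{\eta}\qquad(\xi\in E_j,\ \eta\in E_i),
\]
where $b^*a$ is placed in entry $(i,j)$. Since $p_ia\otimes\xi=p_i\otimes\rho(p_ia)\xi$ in $V$, we have $V^{K_i}=E_i$. This is a counterexample with the same constants $c(g)$. Replace $G$ by its image in $GL(V)$ to obtain b). The last assertion is Schur's lemma, applied to the central elements $\mathrm{diag}(zp_i)$ of $\mathcal L$.
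\end{proof}

Until the end of the section we fix a counterexample as in Lemma \ref{minimal}. Let $A$ be an abelian normal subgroup of $G$. Its dual $X$ is a compact metrizable $G$-space, and we regard $\CC[A]$ as a subalgebra of $C(X)$. By Lemma \ref{classtwo} the spaces $W_i=\CC[A]E_i$ are positive. Hence the action of $\CC[A]^{K_i}$ on $E_i$ extends to $C(X)^{K_i}$, and has a spectral measure $P_i$ defined on the $K_i$-invariant Borel sets.

Let $\s\subseteq C(X)$ be the algebra of functions $f=\sum_a\hat f(a)a$ for which $\hat f$ is supported, and rapidly decreasing, on a finitely generated subgroup of $A$. These are the smooth functions on the duals of such subgroups, pulled back to $X$. In particular $\s$ contains partitions of unity subordinate to any open cover.

\begin{lemma}\label{smooth}
The functions $a\mapsto\ip{av}{w}$ grow at most polynomially on finitely generated subgroups of $A$, and the formula
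\begin{equation}\label{calculus}
\ip{fv}{w}=\sum_a\hat f(a)\ip{av}{w}
\end{equation}
defines a $G$-covariant $^*$-action of $\s$ on $V$. For each $f\in\s$ and each $i$ there are a finite set $\Omega\subseteq A$ and functions $z_b\in C(X)^{K_i}$ such that
\begin{equation}\label{finite}
f\xi=\sum_{b\in\Omega}b\,z_b\xi\qquad(\xi\in E_i).
\end{equation}
\end{lemma}

\begin{proof}
Put $n=|K_i|$. Each $a\in A$ is a root of $\prod_{k\in K_i}(t-{}^ka)$. This polynomial has coefficients in $\CC[A]^{K_i}$, and at each point of $X$ its roots have modulus one. Division with remainder gives $a^r=\sum_{s<n}z_{r,s}a^s$ for $r\ge0$, with $z_{r,s}\in\CC[A]^{K_i}$. Newton's interpolation formula gives $\|z_{r,s}\|_\infty=O((1+r)^{n-1})$.

Let $a_1,\dots,a_d$ generate a subgroup $A_0$ as a monoid, and let $\Omega$ be the set of products $a_1^{s_1}\cdots a_d^{s_d}$ with $0\le s_j<n$. Multiplying the preceding identities, we write each $a\in A_0$ as $\sum_{b\in\Omega}b\,z_{a,b}$, where $z_{a,b}\in\CC[A]^{K_i}$ has supremum norm bounded by a polynomial in the word length of $a$.

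For every $w\in V$ the functional $\xi\mapsto\ip{b\xi}{w}$ is bounded on $E_i$. This proves polynomial growth for $v\in E_i$. If $\hat f$ is supported on $A_0$, it also shows that the vector \eqref{finite}, with $z_b=\sum_a\hat f(a)z_{a,b}$, satisfies \eqref{calculus}. Conjugation extends both statements to $v\in gE_i$, and hence to all of $V$. By nondegeneracy \eqref{calculus} determines $fv$. The remaining assertions follow from absolute convergence.
\end{proof}

By \eqref{finite}, each $W_i$ is $\s$-invariant, and for fixed $f,f'$ the form $\ip{f\xi}{f'\xi'}$ is jointly continuous on $E_i\times E_j$. For $K_i$-invariant $f$, the new action on $E_i$ agrees with that of $C(X)^{K_i}$. For closed $C\subseteq X$ define
\[
V_C=\{v\in V: fv=0\text{ whenever }f\in\s\text{ and }C\cap\supp f=\emptyset\}.
\]
This is an $\s$-submodule. We have $gV_C=V_{gC}$ and $fV\subseteq V_{\supp f}$. Cut-off functions show that $V_C\cap V_{C'}=V_{C\cap C'}$, that $V_C\perp V_{C'}$ when $C\cap C'=\emptyset$, and that $P_i(C)E_i\subseteq V_C$ when $C$ is $K_i$-invariant.

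\begin{lemma}\label{central}
Every abelian normal subgroup $A$ of $G$ is central.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of a character.} Put $W=\sum_iW_i$. Call $\chi\in X$ \emph{good} if $W\cap V_C$ is positive for some closed neighbourhood $C$ of $\chi$. If a closed set $C$ consists of good points, then $W\cap V_C$ is positive. Indeed, $\ip vv=\sum_l\ip{\psi_lv}{\psi_lv}$ for real $\psi_l\in\s$ with $\sum\psi_l^2=1$, and the supports of the $\psi_l$ can be taken as small as we wish.

Since $W$ is not positive, some point is not good. Among these points choose $\chi$ whose stabilizers $K_i'\subseteq K_i$ make $\sum|K_i'|$ minimal. Let $\Lambda=\langle K_1',\dots,K_m'\rangle$. Choose a closed neighbourhood $U$ of $\chi$ with $kU\cap U=\emptyset$ for all $i$ and all $k\in K_i\setminus K_i'$. Let $Y$ be the set of points of $U$ fixed by $\Lambda$. The points of $U\setminus Y$ have smaller stabilizers than $\chi$, so they are good.

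The translates $kY$, $k\in K_i/K_i'$, are pairwise disjoint, and $K_iY\cap U=Y$. Fix $\phi\in\s$ equal to $1$ near $U$ and to $0$ near all the sets $kU$ with $k\in K_i\setminus K_i'$.

\emph{Step 2: a new system.} The space $V_Y$ is invariant under $A\Lambda$. Put $E_i'=V_Y^{K_i'}$. For $\eta\in E_i'$ the vector $\tilde\eta=\sum_{k\in K_i/K_i'}k\eta$ lies in $E_i$, and
\[
\eta=\phi\tilde\eta,\qquad\|\tilde\eta\|^2=[K_i:K_i']\ip\eta\eta.
\]
So $E_i'\subseteq W_i$, and the form is positive definite on $E_i'$. For $g\in A\Lambda$, $\eta\in E_j'$ and $\eta'\in E_i'$, formula \eqref{finite} for $\phi$ gives
\[
|\ip{g\eta}{\eta'}|=|\ip{g\phi\tilde\eta}{\tilde\eta'}|\le\sum_{b\in\Omega}c(gb)\|z_b\|_\infty\,\|\tilde\eta\|\|\tilde\eta'\|.
\]
Thus $A\Lambda$, the $K_i'$ and $V_Y$ form a system, which inherits (O) or (U).

\emph{Step 3: $\sum_i\CC[A]E_i'$ contains a negative vector.} As $\chi$ is not good, there is a negative vector $v=\sum_jf_j\xi_j$ with $\xi_j\in E_{i(j)}$ and with $f_j\in\s$ supported in $U$. Writing $i=i(j)$, split $\xi_j=\xi_j'+\xi_j''$ with $\xi_j''=P_i(K_iY)\xi_j$. Split $v=v'+v''$ accordingly.

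We have $\eta_j:=\phi\xi_j''\in E_i'$ and $v''=\sum f_j\eta_j\in V_Y$. Each $\xi_j'$ is a norm limit of vectors $P_i(C)\xi_j$ with $C$ closed, $K_i$-invariant and disjoint from $K_iY$. The corresponding approximations of $v'$ lie in spaces $W\cap V_{C'}$ with $C'\subseteq U\setminus Y$ closed. These spaces are positive and orthogonal to $V_Y$. By continuity $\ip{v'}{v'}\ge0$ and $v'\perp v''$. So $v''$ is negative. By \eqref{calculus} it stays negative when the $f_j$ are replaced by long partial sums of their Fourier series.

\emph{Step 4: $[A,\Lambda]$ acts trivially modulo the radical.} Let $V'$ be the $A\Lambda$-module generated by the $E_i'$. Let $I$ be the ideal of $\CC[A\Lambda]$ generated by the elements $a-1$, $a\in[A,\Lambda]$. We claim that $IV'\perp V'$.

Suppose that $z\in\CC[A]^{K_i'}$ vanishes on $Y$, and let $\eta\in E_i'$. Then $z\eta=\psi z\eta$ for every $\psi\in\s$ equal to $1$ near $Y$. Since $W_i$ is positive, $\|z\eta\|\le\|\psi z\|_\infty\|\eta\|$, and this can be made arbitrarily small. As $z\eta\in E_i'$, we get $z\eta=0$.

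Now let $a\in[A,\Lambda]$. On $Y$ the polynomial $\prod_{k\in K_i'}(t-{}^ka)$ has the same coefficients as $(t-1)^{|K_i'|}$. Substituting $t=a$ gives $(a-1)^nE_i'=0$, where $n=\max|K_i'|$. Because $[A,\Lambda]$ is normal in $A\Lambda$, it follows that $(a-1)^nV'=0$.

The operators $\log a$ on $V'$ therefore commute, depend additively on $a$, and have $n$-th power zero. By polarization any product of $n$ of them vanishes. Hence $I^nV'=0$. For $x\in p_{K_i'}Ip_{K_j'}$, the operator $x^*x$ on the inner product space $E_j'$ is symmetric and nilpotent. So it is zero, and $xE_j'=0$. This proves the claim.

\emph{Step 5: conclusion.} For $a\in A$ and $\eta\in E_i'$ we have $a\eta-p_{K_i'}a\eta\in IV'$. By Steps 3 and 4, $\sum E_i'$ contains a negative vector. The system of Step 2 is thus a counterexample, and minimality forces $K_i'=K_i$ for all $i$. Then $\Lambda=G$, and $\bigoplus E_i'$ is a nonzero closed $\mathcal L$-invariant subspace of $\bigoplus E_i$. Irreducibility gives $V'=V$. So $IV=0$ by nondegeneracy, and $[A,G]$ is trivial by faithfulness.
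\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
We show that the group $G$ in our counterexample is finite, and then rule this out. Its centre $Z$ acts on $V$ by an injective character $\zeta$. Choose $N$ maximal among the normal subgroups containing $Z$ for which $B:=N/Z$ is abelian. By Lemma \ref{central} the centre of $N$ is $Z$.

The twisted group algebra $\mathcal B=\CC[N]/(z-\zeta(z):z\in Z)$ of $B$ acts on $V$. It is simple. Indeed, in a nonzero ideal take a nonzero element $u$ of minimal support, translated so that the support contains $0\in B$. For $x\in N$ the element $xux^{-1}-u$ has smaller support, so it vanishes. As $\zeta$ is injective, $u$ is supported on $Z(N)/Z=0$ and is a scalar.

\emph{Each $K_i$ acts on $\mathcal B$ by inner automorphisms.} Let $K_i^0$ be the subgroup of $K_i$ that does so. For $k\in K_i$, let $\mathcal B_k$ be $\mathcal B$ with the bimodule structure $x\cdot b\cdot y=xb\,{}^ky$. These bimodules are simple, and $\mathcal B_k\cong\mathcal B_e$ exactly when $k\in K_i^0$. The sub-bimodule of $\bigoplus_k\mathcal B_k$ generated by $(1)_k$ contains the isotypic components of this element. Hence there are $x_l,y_l\in\mathcal B$ such that $\sum_lx_l\,{}^ky_l$ equals $1$ for $k\in K_i^0$ and $0$ for the other $k\in K_i$. On $V$ this means that
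\[
p_{K_i^0}=[K_i:K_i^0]\sum_lx_l\,p_i\,y_l.
\]
So $V^{K_i^0}$ lies in the $NK_i$-module $\CC[N]E_i$, which is positive by Lemma \ref{classtwo}. Moreover, each $\xi\in V^{K_i^0}$ equals $\sum x_l\xi_l$ with $\xi_l\in E_i$ and $\|\xi_l\|\le\mathrm{const}\cdot\|\xi\|$. Therefore $G$, the $K_i^0$ and $V$ form a system. It is a counterexample because $V^{K_i^0}\supseteq E_i$. By minimality $K_i^0=K_i$.

\emph{$G$ is finite.} For $k\in K_i$ choose $u\ne0$ in $\mathcal B$ with $xu=u\,{}^kx$ for all $x\in N$. Comparing supports gives $(k-1)B\subseteq\supp u-\supp u$, so $(k-1)B$ is finite. Since the $K_i$ generate $G$, there is a finite subgroup $D\subseteq B$ with $(g-1)B\subseteq D$ for all $g\in G$. Also, $G$ fixes pointwise a subgroup $B_0$ of finite index in $B$. As $\mathrm{Hom}(B/B_0,D)$ is finite, the centralizer $C_G(B)$ has finite index in $G$.

Let $N_1$ be the intersection of $C_G(B)$ with the largest solvable normal subgroup of $G$. It contains $N$ and has finite index in $G$. We have $C_{N_1}(N)=Z$. Otherwise the last nontrivial term of the derived series of $C_{N_1}(N)/Z$ could be adjoined to $B$, contradicting the maximality of $N$. Taking commutators now embeds $N_1/Z$ in the abelian group $\mathrm{Hom}(N,Z)$. By maximality $N_1=N$.

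Thus $B/D$ is central and of finite index in $(G/Z)/D$. By Schur's theorem $G/Z$ is finite, and by the same theorem $G$ is finite.

\emph{The finite case.} Write $V$ as an orthogonal sum $\bigoplus_\sigma\sigma\otimes M_\sigma$, where $\sigma$ runs over the irreducible unitary representations of $G$ and each $M_\sigma$ carries a Hermitian form. Then $E_i=\bigoplus_\sigma\sigma^{K_i}\otimes M_\sigma$. So $M_\sigma$ is positive whenever $\sigma^{K_i}\ne0$ for some $i$. The sum of the corresponding components is positive and contains every $E_i$. This is a contradiction.
\end{proof}

\section{Classes of Hecke Pairs}\label{classes}

\subsection{Conjugates of $\gm$ Generate Virtually Solvable Groups}

\begin{thm}\label{local}
Let $(G,\gm)$ be a Hecke pair. Suppose that for any conjugates $\gm_1,\dots,\gm_m$ of $\gm$, the group $H$ they generate has a normal subgroup $M$, contained with finite index in each $\gm_i$, such that $H/M$ is virtually solvable. Then
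\[
C^*(L^1(G,\gm))=pC^*(\overline G)p.
\]
If in addition the groups $\gm_i/M$ are always odd in $H/M$, then $C^*(G,\gm)$ exists and Hall's equivalence holds.
\end{thm}

\begin{proof}
Let $\pi$ be a $^*$-representation on $E$. Any vector of $V_\pi$ lies in a finite sum $\sum g_iE$. Put $\gm_i=g_i\gm g_i^{-1}$, and consider the Hermitian $H/M$-module $V_\pi^M$ with the subgroups $K_i=\gm_i/M$. Its $K_i$-fixed space is $g_iE$, and we may take $c(hM)=\max_{i,j}\|\pi(T_{g_i^{-1}hg_j})\|$. Condition (U) holds if $\pi$ is contractive, and (O) holds under the additional hypothesis. In either case $\pi$ is positive by Theorem \ref{system}. Now apply Theorem \ref{known} a).
\end{proof}

Both hypotheses hold whenever $\gm_1$ always has finite index in $H$, whatever the growth of $G$. Protonormal subgroups \cite[Section 5.4]{P1} are an example, since for them $H=\gm_1\cdots\gm_m$.

\subsection{$G$ is Virtually Solvable and $\gm$ is Finite}

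\begin{thm}\label{solvable}
Let $\gm$ be a finite subgroup of a virtually solvable group $G$. Then $C^*(L^1(G,\gm))=C^*_r(G,\gm)$. Moreover, the following are equivalent:
\begin{itemize}
\item[i)] the image of $\gm$ in $G/\tau(G)$ has odd order;
\item[ii)] $C^*(H,\gm)$ exists for every subgroup $H$ with $\gm\subseteq H\subseteq G$;
\item[iii)] for every such $H$, the algebra $C^*(H,\gm)$ exists and
\[
C^*(H,\gm)=C^*(L^1(H,\gm))=pC^*(\overline H)p=C^*_r(H,\gm).
\]
\end{itemize}
\end{thm}

\begin{proof}
The first assertion and the implication i)$\Rightarrow$iii) follow from Theorem \ref{local}, with $M$ trivial, and Theorem \ref{known} c). The implication iii)$\Rightarrow$ii) is trivial.

Suppose that i) fails. Then there is $k\in\gm\setminus\tau(G)$ whose order is a power of $2$. Choose a finite series of normal subgroups of $G$ whose factors are locally finite or torsion-free abelian.

We claim that $k$ acts nontrivially on some torsion-free factor. If not, let $Q$ be generated by finitely many conjugates of $k$. Descending the series, we see that the image of $Q$ stays finite at each step. For a locally finite factor this holds because $Q$ is finitely generated. For a torsion-free factor, which $Q$ centralizes, it is Schur's theorem. So $Q$ is finite, and hence $k\in\tau(G)$, a contradiction.

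Thus some power $s$ of $k$ acts with order two on a torsion-free factor $M_1/M_2$. Let $N/M_2\cong\ZZ^d$ be generated by the $\gm$-orbit of an element moved by $s$. There is a nonzero homomorphism $\lambda:N\to\RR$ with $\lambda({}^sn)=-\lambda(n)$. Put $H=N\gm$, and for $t\in\RR$ define
\[
\omega_t(T_n)=\frac1{|\gm|}\sum_{\gamma\in\gm}\exp\big(t\lambda({}^\gamma n)\big)\qquad(n\in N).
\]
This depends only on $\gm n\gm$, since $\lambda$ vanishes on the finite group $N\cap\gm$. The formula $T_nT_{n'}=|\gm|^{-1}\sum_\gamma T_{n\,{}^\gamma n'}$ shows that $\omega_t$ is a character of $\h(H,\gm)$. Replacing $\gamma$ by $s\gamma$ gives $\omega_t(T_{n^{-1}})=\omega_t(T_n)$, so it is a $^*$-character. If $\lambda(n)>0$, then $\omega_t(T_n)\to\infty$ as $t\to\infty$. Hence ii) fails.
\end{proof}

\begin{rem}
A Hecke subgroup of a virtually polycyclic group contains a normal subgroup with finite index, by a result of Kropholler (see \cite[Theorem 10]{CKRW}). Dividing by this subgroup does not change the Hecke algebra. So Theorem \ref{solvable} covers all Hecke pairs with $G$ virtually polycyclic.
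\end{rem}

\begin{ex}
Let $\gm=\langle\omega\rangle$, where $\omega$ is a primitive cube root of unity. Theorem \ref{solvable} applies to $G=\ZZ[\omega]\rtimes\gm$. Palma's theorem does not, because the co-hereditary set generated by $x\ne0$ contains all the elements $(\omega-1)^nx$. Theorem \ref{solvable} also applies to $(\ZZ\wr\ZZ[\omega])\rtimes\gm$, which has exponential growth.
\end{ex}

\subsection{$\gm$ has Order Two}

For subgroups of order two, in any group, Palma's hypothesis gives Hall's equivalence and has a converse.

\begin{thm}\label{two}
If $|\gm|=2$, then $C^*(L^1(G,\gm))=pC^*(\overline G)p$. Moreover, the following are equivalent: all co-hereditary sets generated by a double coset are finite; $C^*(H,\gm)$ exists for all $\gm\subseteq H\subseteq G$; Hall's equivalence holds for all these pairs $(H,\gm)$.
\end{thm}

\begin{proof}
We adapt the method of alternating projections \cite{Hal}. Let $\pi$ be contractive, and let $v=\sum_{i=1}^mv_i\in V_\pi$, where $v_i$ is fixed by a conjugate $\gm_i=\{e,s_i\}$ of $\gm$. Contractivity gives $|\ip{xv}{xv}|\le C\|x\|_1^2$ for all $x\in\CC[G]$, where $C=(\sum\|v_i\|)^2$. The projections $q_i=\frac12(1-s_i)$ have $\ell^1$-norm one.

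Apply $q_1,\dots,q_m,q_m,\dots,q_1$ periodically to $v$, obtaining vectors $v^{(n)}$. The $n$-th step subtracts a vector $d_n$ that is fixed by some $\gm_i$ and orthogonal to $v^{(n)}$. It therefore lowers $\ip{v^{(n)}}{v^{(n)}}$ by $\|d_n\|^2$. These values stay above $-C$, so $\|d_n\|\to0$.

For each $i$ and large $n$, the vector $v^{(n)}$ differs from a vector orthogonal to $v_i$ by at most $2m$ of the most recent $d_l$. Since $|\ip{d_l}{v_i}|\le\|d_l\|\|v_i\|$, we get $\ip{v^{(n)}}{v}\to0$. The element $Q=q_1\cdots q_mq_m\cdots q_1$ is self-adjoint, so
\[
\ip vv\ge\ip{Q^nv}{Q^nv}=\ip{Q^{2n}v}{v}\longrightarrow0.
\]
Thus $\pi$ is positive, which proves the first assertion.

Together with Theorem \ref{growth}, this shows that finiteness of the co-hereditary sets implies Hall's equivalence for all $(H,\gm)$. Conversely, all iterated successors of $\gm g\gm$ lie in the dihedral group $H=\langle\gm,g^{-1}\gm g\rangle$. If there are infinitely many of them, $C^*(H,\gm)$ does not exist, by Example \ref{dihedral}.
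\end{proof}

\section{Counterexamples}\label{counter}

\begin{thm}\label{coxeter}
Let
\[
G=\langle s_1,s_2,s_3,s_4\mid s_i^2=(s_is_j)^3=e\ \ (i\ne j)\rangle,\qquad\gm=\{e,s_1\}.
\]
Then $\h(G,\gm)$ is a $BG^*$-algebra, so $C^*(G,\gm)$ exists. The canonical map $C^*(G,\gm)\to C^*(L^1(G,\gm))$ is not injective.
\end{thm}

\begin{proof}
The generators are conjugate, so we can choose $x_i$ with $s_i=x_is_1x_i^{-1}$ and $x_1=e$. The projections $p_i=\frac12(1+s_i)=x_ip_1x_i^{-1}$ generate $\CC[G]$. Hence $\h(G,\gm)=p_1\CC[G]p_1$ is spanned by the products
\[
p_1p_{i_1}\cdots p_{i_n}p_1=T_{x_1^{-1}x_{i_1}}T_{x_{i_1}^{-1}x_{i_2}}\cdots T_{x_{i_n}^{-1}x_1}.
\]
For $y=x_i^{-1}x_j$, the group $\langle\gm,y^{-1}\gm y\rangle=x_j^{-1}\langle s_i,s_j\rangle x_j$ is finite. It contains all iterated successors of $\gm y\gm$. So $\h(G,\gm)$ is generated by double cosets that generate finite co-hereditary sets. Any such algebra is a $BG^*$-algebra \cite[Corollary 2.5]{P1}.

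Give $\CC^4$ the Hermitian form with $\ip{\alpha_i}{\alpha_i}=1$ and $\ip{\alpha_i}{\alpha_j}=-\frac12$ for $i\ne j$. The reflections $\sigma_iv=v-2\ip{v}{\alpha_i}\alpha_i$ define the geometric representation of $G$. All relators have even length, so $s_i\mapsto-\sigma_i$ also makes $\CC^4$ a Hermitian $G$-module. In it $p_1$ acts as $v\mapsto\ip{v}{\alpha_1}\alpha_1$. Therefore $\omega(T_g)=\ip{g\alpha_1}{\alpha_1}$ is a $^*$-character of $\h(G,\gm)$. We compute
\[
\sigma_4\sigma_3\sigma_2\alpha_1=\alpha_1+\alpha_2+2\alpha_3+4\alpha_4,\qquad\omega(T_{s_4s_3s_2})=\tfrac52.
\]
Thus $T_{s_4s_3s_2}$ has norm at least $\frac52$ in $C^*(G,\gm)$, and norm at most $1$ in $C^*(L^1(G,\gm))$.
\end{proof}

\begin{thm}\label{notBG}
Let $G=\ZZ[\frac12]\rtimes\{\pm2^j:j\in\ZZ\}$ and $\gm=\{\pm1\}$. Then $C^*(G,\gm)$ exists and all four completions coincide, but $\h(G,\gm)$ is not a $BG^*$-algebra.
\end{thm}

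\begin{proof}
Let $t\in G$ be the dilation by $2$. It commutes with $\gm$, so $U=T_t$ is a unitary belonging to $\mathcal C$. The Hecke algebra has the basis $T_{at^j}=T_aU^j$, where $j\in\ZZ$ and $a\in\ZZ[\frac12]$ is taken up to sign. Its operations are determined by
\[
T_a^*=T_a,\qquad T_aT_b=\tfrac12(T_{a+b}+T_{a-b}),\qquad UT_aU^*=T_{2a}.
\]
Every iterated successor of $\gm at^j\gm$ is $\gm$ or of the form $\gm(2^la)\gm$. Since $T_{2^la}=U^lT_aU^{-l}$, these have complexity at most $1$ for $F=\{T_a\}$. Theorem \ref{growth} and the first assertion of Theorem \ref{solvable} show that all four completions exist and coincide.

On the finitely supported vectors of $\ell^2(\ZZ)$, the operators
\[
U\delta_n=\delta_{n-1},\qquad T_a\delta_n=\cosh(2^na)\,\delta_n
\]
satisfy the same relations. They define a $^*$-action in which $T_1$ is unbounded.
\end{proof}

\section{Final Remarks and Questions}\label{final}

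\begin{enumerate}
\item The condition of Theorem \ref{growth} is sufficient and its rate is optimal, but we do not claim that it is necessary. The characterizations in Theorems \ref{solvable} and \ref{two} concern all intermediate subgroups. Theorem \ref{notBG} shows that their conditions are not necessary for a single pair.

\item Does finiteness of all co-hereditary sets generated by a double coset always imply Hall's equivalence? It does for the pairs in Theorems \ref{local} and \ref{two}. We have not settled the general case.

\item Does $C^*(L^1(G,\gm))=C^*_r(G,\gm)$ hold whenever $\overline G$ is amenable? Our proof uses solvability and the finiteness of the groups $K_i$. We do not know the answer even for solvable $G$ and arbitrary infinite $\gm$.
\end{enumerate}

\end{document}
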